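\documentclass{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sym}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\dx}{\partial_x}
\newcommand{\dxx}{\partial^2_{xx}}
\DeclareMathOperator*{\eliminf}{ess\,liminf}
\DeclareMathOperator*{\elimsup}{ess\,limsup}
\DeclareMathOperator{\dist}{dist}

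\begin{document}
\title[Mean viability and semicontinuous solutions]
{Mean viability and semicontinuous viscosity solutions of second-order path-dependent equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Nagumo theorem for controlled path-dependent stochastic differential equations whose coefficients are only continuous in the path and measurable in time. For a lower semicontinuous function, mean viability under relaxed controls, a mean tangency condition, and the Crandall--Lions supersolution property are equivalent. We also prove the comparison principle for fully nonlinear, possibly degenerate and nonconvex, second-order path-dependent equations, with semisolutions that are merely semicontinuous. As an application, we answer a question of Keller on the relation between Crandall--Lions and quasi-contingent solutions.
\end{abstract}
\maketitle

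\section{Introduction}

We consider the controlled path-dependent equation
\begin{equation}\label{E:SDE}
dX_s=b(s,X,a_s)\,ds+\sigma(s,X,a_s)\,dW_s .
\end{equation}
Following Keller \cite{Keller}, a function $v$ of time and path is called mean viable if, from every initial position $(t,x)$, some solution satisfies $\E[v(s,X)]\le v(t,x)$ for all $s\ge t$. Our first main result, Theorem~\ref{T:Nagumo}, characterizes this property for lower semicontinuous $v$, without a Lipschitz condition on $b$ or $\sigma$. Our second main result, Theorem~\ref{T:Comparison}, is a comparison principle for semicontinuous viscosity semisolutions of
\begin{equation}\label{E:PPDE}
\partial_t u+G(t,x,u,\dx u,\dxx u)=0\quad\text{on }[0,T)\times C([0,T],\R^d).
\end{equation}
It covers Hamilton--Jacobi--Bellman (HJB) and Isaacs equations with controlled, path-dependent and degenerate diffusion.

\subsection{Background and motivation}
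Nagumo's theorem asks only for a continuous vector field and a closed set. Applied to epigraphs, it therefore handles semicontinuous functions. For first-order Hamilton--Jacobi equations, viability leads to the equivalence of viscosity, minimax and contingent solutions; see \cite{Subbotin} and, in the path-dependent case, \cite{GP}. Viability of closed sets for Markovian diffusions is characterized in \cite{BardiJensen,BPQR}. The second-order path-dependent theory has needed more regularity, largely because path space is not locally compact.

\subsection{Mean viability: earlier results and our contributions}
The main theorem of \cite{Keller}, Theorem~4.8, derives \emph{approximate} mean viability from a quasi-tangency condition. It assumes that $b$ and $\sigma$ are bounded and Lipschitz in the path, and that $v$ is Lipschitz in the path and $\frac12$-H\"older in time.

In Theorem~\ref{T:Nagumo}, the coefficients are continuous in the path with linear growth, and $v$ is lower semicontinuous. The tangency condition is weaker, and it may be replaced by the viscosity supersolution inequality with pointwise tangency. The conclusion is \emph{exact} mean viability, and the converse holds as well. We work with relaxed solutions of \eqref{E:SDE}, which cannot be avoided at this generality (Example~\ref{Ex}). For Lipschitz coefficients and continuous $v$ we return to strong controls, so Keller's theorem is a special case of Theorem~\ref{T:Equivalence}.

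The proof of sufficiency produces single paths with a minimax property in the spirit of \cite{Subbotin}, and then mixes them by convex separation. Separation arguments of this kind are classical for Markovian martingale problems \cite[Theorem~4.5.4]{EK}, \cite{FV}.

\subsection{Contributions to partial differential equations}
The comparison principles in \cite[Theorems~5.15 and 6.12]{Keller} concern HJB equations and semisolutions that are Lipschitz in the path. For Crandall--Lions solutions, the closest results are the following.
\begin{itemize}
\item Cosso, Gozzi, Rosestolato and Russo \cite{CGRR} treat HJB equations in which $\sigma$ is a smooth function of finitely many integrals of the path.
\item Zhou \cite{Zhou} treats general Lipschitz coefficients. His semisolutions are continuous, and uniqueness holds in a class of Lipschitz functions (see also \cite[Remark~3.5]{CF}).
\item Tang and Zhou \cite{TZ} extend that method to general Hamiltonians. Their theory is developed for functions with a modulus of continuity in time (see Section~3 there).
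\end{itemize}
For solutions defined by tangency in mean, comparison is known for semicontinuous functions in the semilinear case \cite{Ren}, and under $L^p$-type uniform continuity in the fully nonlinear case \cite{RTZ}.

Theorem~\ref{T:Comparison} uses the structure conditions of \cite{TZ}, but allows $G$ to be measurable in time. Of the semisolutions it asks only semicontinuity and a one-sided polynomial bound. We know of no earlier result of this generality. We prove existence of solutions only for HJB equations (Theorem~\ref{T:Value}).

In \cite[Remark~6.11]{Keller} it is asked whether Crandall--Lions semisolutions are quasi-contingent semisolutions. We show that this is true for subsolutions and for supersolutions that are continuous in the path and grow polynomially. It is false for general lower semicontinuous supersolutions, and Theorem~\ref{T:Nagumo} is the correct statement for those.

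Both main results rest on Lemma~\ref{L:Compact}: an arbitrarily small penalty turns a supersolution into a supersolution with compact sublevel sets. Compact families of paths are a standard tool for first-order equations (see \cite{Gomoyunov} and its references), and penalties with compact sublevel sets are used on spaces of measures, e.g., in \cite{EHLT}. We borrow the use of a smooth variational principle on path space from \cite{CR,Zhou}, and the passage to finite-dimensional marginal functions from \cite{Peng,Zhou}.

\subsection{Organization of the paper}
Sections~\ref{S:Notation} and \ref{S:Data} contain notation, assumptions and the statement of the compactness lemma. The viability theorem is proved in Section~\ref{S:Viability} and the comparison principle in Section~\ref{S:Comparison}. Section~\ref{S:HJB} deals with strong controls and quasi-contingent solutions. The compactness lemma is proved in Section~\ref{S:Compact}.

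\section{Notation}\label{S:Notation}

Fix $T>0$ and a dimension $d$. Let $\Omega=C([0,T],\R^d)$, with canonical process $X$ and canonical filtration $(\mathcal F_t)$. For $x\in\Omega$ put $x^t=x_{\cdot\wedge t}$ and $\norm{x}_t=\sup_{s\le t}|x_s|$. We say that $y$ \emph{extends} $(t,x)$ if $y^t=x^t$.

We give $\Lambda_t=[t,T]\times\Omega$ the distance $|s-s'|+\norm{y^s-(y')^{s'}}_T$ and identify points at distance zero. Then $\Lambda_t$ is complete, and functions on it are non-anticipating. Put $\Lambda=\Lambda_0$ and, for $0<\delta\le T-t$,
\[
O_\delta(t,x)=\{(s,y):\ t\le s\le t+\delta,\ \norm{y-x^t}_s\le\delta\}.
\]
The space of symmetric $d\times d$ matrices is $\Sym$, and $M:M'=\operatorname{tr}(MM')$. We abbreviate lower and upper semicontinuous by l.s.c.\ and u.s.c.

Path derivatives are defined by It\^o's formula, as in \cite{Keller,TZ}. A function $\varphi$ on $[t,t']\times\Omega$ belongs to $C^{1,2}[t,t']$ if there are $\partial_t\varphi$, $\dx\varphi$, $\dxx\varphi$, with values in $\R$, $\R^d$, $\Sym$, such that all four functions are continuous with polynomial growth and
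\[
d\varphi(s,Y)=\partial_t\varphi(s,Y)\,ds+\dx\varphi(s,Y)\cdot dY_s+\tfrac12\dxx\varphi(s,Y):d\langle Y\rangle_s\quad\text{on }[r,t']
\]
whenever $r\in[t,t')$ and $Y$ is a continuous adapted process that is a semimartingale on $[r,t']$. (The case $r=t$ implies the others, by piecewise linear approximation before time $r$.) A continuous function of $y^t$ with polynomial growth belongs to $C^{1,2}[t,t']$ and has zero derivatives.

For an integer $m\ge3$, taken as large as growth conditions require, put
\[
\Gamma(s,z)=\bigl(\norm{z}_s^2-|z_s|^2\bigr)^m+|z_s|^{2m}.
\]
This is a polynomial variant of the gauge in \cite{Zhou}. Its derivative with respect to the variable $\norm{z}_s^2$ vanishes when $\norm{z}_s=|z_s|$, and only then can $\norm{z}_s$ increase. By It\^o's formula, $\Gamma\in C^{1,2}[0,T]$, $\partial_t\Gamma=0$, and
\begin{equation}\label{E:Gamma}
2^{1-m}\norm{z}_s^{2m}\le\Gamma\le\norm{z}_s^{2m},\quad
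|\dx\Gamma|\le c\norm{z}_s^{2m-1},\quad |\dxx\Gamma|\le c\norm{z}_s^{2m-2}.
\end{equation}
Likewise $\Gamma(s,y-x^t)$ and $\Gamma(s,y-y^t)$, as functions of $(s,y)$, belong to $C^{1,2}[t,T]$ and satisfy \eqref{E:Gamma} with $z=y-x^t$ and $z=y-y^t$, respectively.

\section{Data and standing assumptions}\label{S:Data}

\subsection{The control system}
Let $A$ be a non-empty Borel subset of a Polish space. The maps $b:\Lambda\times A\to\R^d$ and $\sigma:\Lambda\times A\to\R^{d\times d}$ always satisfy:

(A1) They are Borel measurable and $|b(t,x,a)|+|\sigma(t,x,a)|\le L(1+\norm{x}_t)$.

(A2) For each $x\in\Omega$, $\sup_{t,a}|(b,\sigma)(t,y,a)-(b,\sigma)(t,x,a)|\to0$ as $y\to x$.

\noindent Condition (A2) holds, for instance, if $A$ is compact and $b$, $\sigma$ are continuous. Let $\bC(t,x)$ be the closed convex hull of $\{(b,\sigma\sigma^\top)(t,x,a):a\in A\}$, and put
\begin{align*}
H(t,x,p,M)&=\inf_{a\in A}\bigl[b\cdot p+\tfrac12\sigma\sigma^\top:M\bigr](t,x,a)\\
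&=\min_{(\mu,\gamma)\in\bC(t,x)}\bigl[\mu\cdot p+\tfrac12\gamma:M\bigr].
\end{align*}

\subsection{Hamiltonians}
The function $G:\Lambda\times\R\times\R^d\times\Sym\to\R$ always satisfies:

(G1) Each function $G(\cdot,x,r,p,M)$ is bounded and Lebesgue measurable. The family $\{G(t,\cdot)\}_{t\in[0,T]}$ is equicontinuous at every point of $\Omega\times\R\times\R^d\times\Sym$.

(G2) $G$ is non-increasing in $r$, and there is an $L'$ such that
\[
|G(t,x,r,p,M)-G(t,x,r,p',M')|\le L'(1+\norm{x}_t)|p-p'|+L'(1+\norm{x}_t)^2|M-M'|.
\]
Every continuous $G$ satisfies (G1). The Hamiltonian $H$ satisfies (G1) and (G2); it is measurable in $t$ because projections of Borel sets are Lebesgue measurable.

The usual structure condition is needed only for comparison:

(G3) For each $R$ there is a modulus $\varpi_R$ such that
\begin{align*}
&G(t,x,r,\beta(x_t-y_t),M_1)-G(t,y,r,\beta(x_t-y_t),M_2)\\
&\qquad\le\varpi_R\bigl(\beta\norm{x-y}_t^2+\norm{x-y}_t\bigr)
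\end{align*}
whenever $\norm{x}_t,\norm{y}_t,|r|\le R$, $\beta>0$, and
\begin{equation}\label{E:Matrix}
-3\beta\begin{pmatrix}I&0\\0&I\end{pmatrix}\le\begin{pmatrix}M_1&0\\0&-M_2\end{pmatrix}\le3\beta\begin{pmatrix}I&-I\\-I&I\end{pmatrix}.
\end{equation}

\subsection{Viscosity semisolutions}
Measurability in time is handled as in \cite{Ishii,LP}. For $g\in L^\infty(0,T)$ and $t<T$ put
\[
G_g(t,x,r,p,M)=\eliminf_{s\downarrow t}\,\bigl[g(s)+G(s,x^t,r,p,M)\bigr].
\]
It follows from (G1) that
\begin{equation}\label{E:Rlsc}
G_g(t,x,r,p,M)\le\liminf_n G_g(t_n,x_n,r_n,p_n,M_n)
\end{equation}
whenever $(t_n,x_n,r_n,p_n,M_n)\to(t,x,r,p,M)$ and $t_n\ge t$.

We say that $(\varphi,g)$ \emph{touches $v$ from below} at $(t,x)$ if $t<T$, $v(t,x)<\infty$, $g\in L^\infty(0,T)$ and, for some $\delta>0$, $\varphi\in C^{1,2}[t,t+\delta]$ and the function $v(s,y)-\varphi(s,y)-\int_t^sg$ attains its minimum over $O_\delta(t,x)$ at $(t,x)$.

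\begin{definition}\label{D:Visc}
An l.s.c.\ function $v:\Lambda_{t_0}\to(-\infty,\infty]$ is a \emph{viscosity supersolution for $G$} on $\Lambda_{t_0}$ if
\begin{equation}\label{E:Super}
\partial_t\varphi(t,x)+G_g\bigl(t,x,v(t,x),\dx\varphi(t,x),\dxx\varphi(t,x)\bigr)\le0
\end{equation}
whenever $(\varphi,g)$ touches $v$ from below at $(t,x)\in\Lambda_{t_0}$. A function $u$ is a \emph{viscosity subsolution for $G$} if $-u$ is a viscosity supersolution for $-G(t,x,-r,-p,-M)$. A \emph{viscosity solution} is both. The domain is $\Lambda$ unless stated otherwise.
\end{definition}

\begin{remark}
If $G$ is continuous and $v$ has a polynomial lower bound, this is the Crandall--Lions notion of \cite{Zhou,TZ}, which uses $g=0$ and minima over all of $\Lambda_t$. Indeed, if $(\varphi,g)$ touches $v$ from below, so does $(\varphi+c(s-t),0)$ for every $c<\eliminf_{s\downarrow t}g(s)$. To make the minimum global, cut $\varphi$ off in time and subtract $K[(s-t)^2+\Gamma(s,y-x^t)]$ with $K$ and $m$ large. This does not change the derivatives at $(t,x)$.
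\end{remark}

Given a function $w$, let $w^{t_1,x_1}:\Lambda_{t_1}\to(-\infty,\infty]$ be equal to $w(s,y)$ if $y$ extends $(t_1,x_1)$, and to $+\infty$ otherwise. The next lemma is proved in Section~\ref{S:Compact}.

\begin{lemma}[the compactness lemma]\label{L:Compact}
Let $t_0<T$ and $x_0\in\Omega$. There is an l.s.c.\ function $\Theta:\Lambda_{t_0}\to[0,\infty]$, depending on $G$ only through $L'$, with the following properties.

(a) $\Theta(t_0,x_0)<\infty$, and $\Theta(s,y)=\infty$ unless $y$ extends $(t_0,x_0)$.

(b) $\Theta$ has compact sublevel sets, and $\Theta(s,y)\ge2^{1-m}\norm{y}_s^{2m}$.

(c) Let $v$ be a viscosity supersolution for $G$ with $v(s,y)\ge-C(1+\norm{y}_s^k)$, where $0\le k<2m$. Then, for all $\eps>0$, $t_1\in[t_0,T)$ and $x_1\in\Omega$, the function $(v+\eps\Theta)^{t_1,x_1}$ is a viscosity supersolution for $G+\eps$ on $\Lambda_{t_1}$.
\end{lemma}

By (b), $f+\eps\Theta$ has compact sublevel sets for every l.s.c.\ $f$ with a lower bound as in (c).

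\section{Mean viability}\label{S:Viability}

\subsection{The notions}
A continuous adapted process $Y$, on some filtered probability space, has \emph{characteristics} $(\mu,\gamma)$ on $[t,t']$ if $Y-\int_t^\cdot\mu_s\,ds$ is a local martingale on $[t,t']$ with quadratic variation $\int_t^\cdot\gamma_s\,ds$. Let $\cP(t,x)$ be the set of probability measures $P$ on $\Omega$ under which $X^t=x^t$ and $X$ has characteristics on $[t,T]$ with $(\mu_s,\gamma_s)\in\bC(s,X)$, $ds\times dP$-a.e. These are the \emph{relaxed solutions} of \eqref{E:SDE}.

In the next two definitions, $v:\Lambda\to(-\infty,\infty]$ is l.s.c.\ and bounded from below.

\begin{definition}
The function $v$ is \emph{mean viable} if, whenever $v(t,x)<\infty$, there is a $P\in\cP(t,x)$ such that $\E^P[v(s,X)]\le v(t,x)$ for all $s\in[t,T]$.
\end{definition}

If $v$ is $0$ on a closed set and $+\infty$ outside it, this is stochastic viability of that set.

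\begin{definition}
Let $t<T$ and $v(t,x)<\infty$. The function $v$ satisfies the \emph{mean tangency condition} at $(t,x)$ if, for each $\eps>0$, there are $\delta\in(0,\eps\wedge(T-t)]$ and a process $Y$ with $Y^t=x^t$ and characteristics $(\mu,\gamma)$ on $[t,t+\delta]$ such that
\begin{gather}
\E\int_t^{t+\delta}\dist\bigl((\mu_s,\gamma_s),\bC(s,x^t)\bigr)\,ds\le\eps\delta,\label{E:T1}\\
\E[v(t+\delta,Y)]\le v(t,x)+\eps\delta.\label{E:T2}
\end{gather}
\end{definition}

\subsection{Relaxed solutions}
For $f\in C_c^\infty(\R^d)$ put
\[
C^f(s,y)=f(y_s)-\int_0^sH\bigl(r,y,Df(y_r),D^2f(y_r)\bigr)\,dr .
\]
Let $\cZ_t$ be the convex cone of finite sums
\begin{equation}\label{E:Z}
Z(s,y)=\sum_j\xi_j(y)\bigl[C^{f_j}(s\wedge r_j',y)-C^{f_j}(s\wedge r_j,y)\bigr],
\end{equation}
where $t\le r_j<r_j'\le T$, $f_j\in C_c^\infty(\R^d)$, and $\xi_j\ge0$ is a bounded continuous function of $y^{r_j}$. Each such $Z$ is continuous, vanishes at time $t$, and satisfies $|Z(s,y)|\le C(1+\norm{y}_s^2)$. The following facts are standard (cf.~\cite{CN}).

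\begin{lemma}\label{L:P}
(a) Suppose that $P(X^t=x^t)=1$ and $\E^P\norm{X}_T^2<\infty$. Then $P\in\cP(t,x)$ if and only if $\E^P[Z(T,X)]\ge0$ for all $Z\in\cZ_t$.

(b) For $q\ge2$ and $P\in\cP(t,x)$ we have $\E^P\norm{X}_T^q\le C_q(1+\norm{x}_t^q)$. If $(t_n,x_n)\to(t,x)$ and $P_n\in\cP(t_n,x_n)$, then a subsequence of $(P_n)$ converges weakly to an element of $\cP(t,x)$.

(c) If $P\in\cP(t,x)$ and $s\ge t$, the regular conditional distributions $P_\omega$ given $\mathcal F_s$ belong to $\cP(s,\omega)$ for $P$-a.e.\ $\omega$.
\end{lemma}

\begin{proof}
(a) The condition says that every $C^f(\cdot,X)$ is a submartingale on $[t,T]$. It is necessary by It\^o's formula. Conversely, it makes $f(X)$ a semimartingale whose finite variation part $B^f$ satisfies
\[
H(s,X,Df,D^2f)\,ds\le dB^f_s\le-H(s,X,-Df,-D^2f)\,ds .
\]
By localization this extends to polynomials $f$ of degree at most two. Hence $X$ has characteristics $(\mu,\gamma)$. Polynomials with rational coefficients show that, almost everywhere, $\mu_s\cdot p+\frac12\gamma_s:M\ge H(s,X,p,M)$ for all $(p,M)$. This means $(\mu_s,\gamma_s)\in\bC(s,X)$.

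(b) The Burkholder--Davis--Gundy and Gronwall inequalities give the moment bound, and also $\E^{P_n}|X_s-X_r|^4\le C|s-r|^2$ for $r,s\ge t_n$. So $(P_n)$ is tight. Every limit point satisfies $X^t=x^t$. By uniform integrability it satisfies the inequality in (a) for $Z\in\cZ_{t'}$, $t'>t$, and then by continuity for $Z\in\cZ_t$.

(c) The martingale properties that define the characteristics pass to $P_\omega$ \cite[Theorem~1.2.10]{SV}.
\end{proof}

\subsection{Necessary and sufficient conditions}

\begin{theorem}\label{T:Nagumo}
Assume (A1) and (A2). Let $v:\Lambda\to(-\infty,\infty]$ be l.s.c.\ and bounded from below. The following are equivalent.

(i) $v$ is mean viable.

(ii) $v$ satisfies the mean tangency condition whenever $t<T$ and $v(t,x)<\infty$.

(iii) $v$ is a viscosity supersolution for $H$.
\end{theorem}

\begin{proof}
\emph{(i) implies (ii).} Take $Y=X$ under a measure $P$ given by (i). The integrand in \eqref{E:T1} is at most the Hausdorff distance between $\bC(s,X)$ and $\bC(s,x^t)$. This distance is bounded by $C(1+\norm{X}_T^2)$, and it tends to zero as $s\downarrow t$ by (A2). So \eqref{E:T1} holds for small $\delta$.

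\emph{(ii) implies (iii).} We show that the tangency condition at a single point $(t,x)$ gives \eqref{E:Super} there. Let $(\varphi,g)$ touch $v$ from below on $O_\eta(t,x)$, with $\varphi(t,x)=v(t,x)$. Take a smooth $\chi:\R\to[0,1]$ that equals $1$ near $0$ and vanishes on $[2^{1-m}\eta^{2m},\infty)$. With $\tilde\chi(s,y)=\chi(\Gamma(s,y-x^t))$, put
\[
\psi=\tilde\chi\varphi+(1-\tilde\chi)\bigl(\inf v-T\norm{g}_{L^\infty}\bigr).
\]
Then $\psi$ has bounded derivatives, $\psi=\varphi$ near $(t,x)$, and $\psi+\int_t^\cdot g\le v$ on $[t,t+\eta]\times\Omega$. For $\eps\le\eta\wedge1$, It\^o's formula with \eqref{E:T1} and \eqref{E:T2} gives
\[
\frac1\delta\,\E\int_t^{t+\delta}\Bigl[g(s)+\partial_t\psi(s,Y)+H\bigl(s,x^t,\dx\psi(s,Y),\dxx\psi(s,Y)\bigr)\Bigr]ds\le C\eps .
\]
Also $\E\norm{Y-x^t}_{t+\delta}\le C\sqrt\delta$ by \eqref{E:T1}. Hence we may replace the derivatives of $\psi$ by those of $\varphi$ at $(t,x)$, with an error that vanishes as $\eps\to0$. This gives \eqref{E:Super}.

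\emph{(iii) implies (i).} We may assume $v\ge0$. Fix $t_0<T$ and $x_0$ with $v(t_0,x_0)<\infty$, and fix $\eps>0$. With $\Theta$ from Lemma~\ref{L:Compact}, put $w=v+\eps\Theta$ and $c=w(t_0,x_0)$.

\textit{Step~1} (a pathwise inequality). Let $Z\in\cZ_{t_0}$, $t_0\le t_1<t_2\le T$ and $w(t_1,x_1)<\infty$. We claim that some $x_2$ extending $(t_1,x_1)$ satisfies
\begin{equation}\label{E:Pathwise}
(w-Z)(t_2,x_2)\le(w-Z)(t_1,x_1).
\end{equation}
The function $w^{t_1,x_1}-Z$ has compact sublevel sets, so it attains its minimum over $[t_1,t_2]\times\Omega$ at some $(t,x)$. It suffices to rule out $t<t_2$. In that case, for $s\ge t$ close to $t$, we have $Z(s,y)=\varphi(s,y)-\int_t^s\ell(r,y)\,dr$, where
\begin{align*}
\varphi(s,y)&=Z(t,y)+\sum_j\xi_j(y)\,[f_j(y_s)-f_j(y_t)],\\
\ell(r,y)&=\sum_j\xi_j(y)\,H\bigl(r,y,Df_j(y_r),D^2f_j(y_r)\bigr),
\end{align*}
and the sums run over those $j$ in \eqref{E:Z} with $r_j\le t<r_j'$. By (G1), $\ell(r,y)\le\ell(r,x^t)+\eps/2$ on some $O_\delta(t,x)$. So, with $g(r)=-\ell(r,x^t)-\eps/2$, the pair $(\varphi,g)$ touches $w^{t_1,x_1}$ from below at $(t,x)$. As $H$ is positively homogeneous and superadditive in $(p,M)$,
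\[
g(r)+H\bigl(r,x^t,\dx\varphi(t,x),\dxx\varphi(t,x)\bigr)\ge-\eps/2\quad\text{for }r\ge t.
\]
Since $\partial_t\varphi=0$, this contradicts Lemma~\ref{L:Compact}(c).

\textit{Step~2} (several times). Let $t_0=s_0<s_1<\dots<s_n=T$, let $\lambda_1,\dots,\lambda_n>0$ have sum one, and let $Z\in\cZ_{t_0}$. Put $\nu_i=\lambda_i+\dots+\lambda_n$. Apply Step~1 on $[s_{i-1},s_i]$ with $Z/\nu_i$, successively for $i=1,\dots,n$. This gives one path $x$ extending $(t_0,x_0)$ such that all $w(s_i,x)$ are finite and
\[
\nu_i\,[w(s_i,x)-w(s_{i-1},x)]\le Z(s_i,x)-Z(s_{i-1},x).
\]
Summing over $i$, we get
\begin{equation}\label{E:Sum}
\sum_{i=1}^n\lambda_iw(s_i,x)-Z(T,x)\le c .
\end{equation}

\textit{Step~3} (separation). Let $\mathfrak F$ consist of the functions $w(s,\cdot)$, $s\in(t_0,T]$, and $(w-Z)(T,\cdot)$, $Z\in\cZ_{t_0}$. They are l.s.c.\ on $\Omega$ and bounded from below. Take $\eta>0$ and $F_1,\dots,F_l\in\mathfrak F$ with $F_1=w(T,\cdot)$. Let $S$ be the convex hull of those vectors $(F_1(x),\dots,F_l(x))$, $x\in\Omega$, that lie in $\R^l$. By \eqref{E:Sum}, $S\neq\emptyset$ and $\inf_{z\in S}\lambda\cdot z\le c$ for every probability vector $\lambda$ with positive entries. As $S$ is bounded from below, the same holds for all probability vectors. So no hyperplane separates $S$ from $(-\infty,c+\eta)^l$, and these two convex sets meet. In other words, a finitely supported probability measure $P$ satisfies $\E^P[F_i]\le c+\eta$ for all $i$.

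The sets $\{P:\E^P[F]\le c+\eta\}$, $F\in\mathfrak F$, $\eta>0$, are weakly closed. For $F=w(T,\cdot)$ they are compact, by Prokhorov's theorem. We have shown that they have the finite intersection property. Hence some $P_\eps$ satisfies $\E^{P_\eps}[F]\le c$ for all $F\in\mathfrak F$.

\textit{Step~4} (conclusion). Since $\E^{P_\eps}[\Theta(T,X)]<\infty$, the measure $P_\eps$ has second moments and is carried by the extensions of $(t_0,x_0)$. Moreover, $\E^{P_\eps}[Z(T,X)]\ge-c$ for all $Z$ in the cone $\cZ_{t_0}$, so these expectations are nonnegative. By Lemma~\ref{L:P}(a), $P_\eps\in\cP(t_0,x_0)$. We also have
\[
\E^{P_\eps}[v(s,X)]\le v(t_0,x_0)+\eps\,\Theta(t_0,x_0)\quad\text{for all }s\in[t_0,T].
\]
Let $\eps\to0$, using Lemma~\ref{L:P}(b) and the lower semicontinuity of $v(s,\cdot)$.
\end{proof}

Constant functions satisfy (ii), so each $\cP(t,x)$ is non-empty. For an l.s.c.\ function $h:\Omega\to(-\infty,\infty]$ that is bounded from below, put
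\[
V_h(t,x)=\min_{P\in\cP(t,x)}\E^P[h(X)].
\]

\begin{corollary}\label{C:Minimal}
(a) $V_h$ is the smallest viscosity supersolution $v$ for $H$ that is bounded from below and satisfies $v(T,\cdot)\ge h$.

(b) Let $A$ be a singleton. Then the comparison principle holds for bounded semisolutions if and only if each $\cP(t,x)$ is a singleton.
\end{corollary}

\begin{proof}
(a) By Lemma~\ref{L:P}(b), the minimum is attained and $V_h$ is l.s.c. For a minimizer $P$, Lemma~\ref{L:P}(c) gives $\E^P[V_h(s,X)]\le V_h(t,x)$. So $V_h$ is mean viable, and hence a supersolution. Any competitor $v$ is mean viable, so $v\ge V_h$.

(b) Here $H$ is linear, so $u$ is a subsolution exactly when $-u$ is a supersolution. If $\cP(t,x)=\{P\}$ and $u(T,\cdot)\le v(T,\cdot)$, then $u(t,x)\le\E^P[u(T,X)]\le\E^P[v(T,X)]\le v(t,x)$. Conversely, comparison gives $-V_{-h}\le V_h$ for all bounded continuous $h$. This forces $\cP(t,x)$ to be a singleton.
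\end{proof}

For Markovian problems, the passage from comparison to uniqueness in law is the subject of \cite{CK}. Part (b) shows that continuity of the coefficients, which suffices for Theorem~\ref{T:Nagumo}, does not suffice for comparison.

\section{The comparison principle}\label{S:Comparison}

\begin{theorem}\label{T:Comparison}
Assume (G1), (G2) and (G3). Let $u$ be a viscosity subsolution and $v$ a viscosity supersolution for $G$. Suppose that $u(t,x)$ and $-v(t,x)$ are at most $C(1+\norm{x}_t^k)$ for some $C,k\ge0$. If $u(T,\cdot)\le v(T,\cdot)$, then $u\le v$ on $\Lambda$.
\end{theorem}

We use the following case of \cite[Theorem~8.3]{CIL}, with time reversed. Here $J^\pm$ denote the parabolic second-order super- and subjets, and $\bar J^\pm$ their closures.

\begin{lemma}\label{L:CIL}
Let $\mathcal I$ be an open interval and let $\bar u,-\bar v:\mathcal I\times\R^d\to\R$ be u.s.c. Let $\bar u(s,\xi)-\bar v(s,\zeta)-\frac\beta2|\xi-\zeta|^2$ attain its maximum at $(\hat t,\hat\xi,\hat\zeta)$. Suppose that, for $f=\bar u$ and $f=-\bar v$ and for each $R$, the numbers $\tau$ with $(\tau,q,M)\in J^+f(s,\xi)$ and $|f(s,\xi)|+|q|+|M|\le R$ are bounded from below. Put $p=\beta(\hat\xi-\hat\zeta)$. Then there are $\tau\in\R$ and $M_1,M_2\in\Sym$ satisfying \eqref{E:Matrix} such that $(\tau,p,M_1)\in\bar J^+\bar u(\hat t,\hat\xi)$ and $(\tau,p,M_2)\in\bar J^-\bar v(\hat t,\hat\zeta)$.
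\end{lemma}

\begin{proof}[Proof of Theorem~\ref{T:Comparison}]
Suppose that $u(t_0,x_0)>v(t_0,x_0)$. Then $t_0<T$. Take $2m>k$ and apply Lemma~\ref{L:Compact} to $v$ and $-u$. Put $U=u-\eps\Theta$ and $V=v+\eps\Theta$, with $\eps>0$ so small that
\[
S:=\max_{\Lambda_{t_0}}(U-V)>0 .
\]
Both $-U$ and $V$ have compact sublevel sets and are bounded from below. So there are a compact set $\mathcal K\subset\Lambda_{t_0}$ and a number $R$ such that $U(t,x)\ge V(t,y)$ implies that $(t,x),(t,y)\in\mathcal K$ and that $\norm{x}_t$, $\norm{y}_t$, $|U(t,x)|$, $|V(t,y)|$ are at most $R$. Fix $\eta>0$ with $\varpi_R(\eta^2+\eta)<\eps$ and $\eta<1$.

\textit{Step~1} (exceptional times). For $\beta\ge1$ consider the compact set
\[
\mathcal C=\{x^t:(t,x)\in\mathcal K\}\times[-R,R]\times\{(p,M):|p|\le\beta,\ -3\beta I\le M\le3\beta I\}.
\]
By (G1), $|G|\le B$ on $[0,T]\times\mathcal C$ for some $B$, and $t\mapsto G(t,\cdot)$ is a measurable map into the separable space $C(\mathcal C)$. By Lusin's theorem, its restriction to some closed set $E\subset[0,T]$ is continuous, where $g:=2B\mathbf 1_{[0,T]\setminus E}$ satisfies $\int_0^Tg\le1/\beta$. All these objects depend on $\beta$.

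\textit{Step~2} (doubling with a constraint). Put $\delta=\eta/(3\sqrt\beta)$. Maximize
\[
U(t,x)-V(t,y)-\frac\beta2|x_t-y_t|^2-2\int_t^Tg
\quad\text{subject to }t\ge t_0,\ \norm{x-y}_t\le3\delta .
\]
The supremum $S_\beta$ is at least $S-2/\beta$. For large $\beta$ it is therefore positive, and by compactness it is attained at some $(\hat t,\hat x,\hat y)$. Along a sequence $\beta\to\infty$, the points $(\hat t,\hat x)$ and $(\hat t,\hat y)$ converge to a common limit. By semicontinuity, $U-V=S$ at this limit and $\beta|\hat x_{\hat t}-\hat y_{\hat t}|^2\to0$. The limiting time is less than $T$, because $U\le V$ at time $T$. We fix a large $\beta$ such that
\[
S_\beta>0,\qquad\hat t<T,\qquad|\hat x_{\hat t}-\hat y_{\hat t}|\le\delta .
\]
Thus the constraint is not active at the current time. We assume that $\hat x$ and $\hat y$ are stopped at $\hat t$, and write $\hat\xi=\hat x_{\hat t}$ and $\hat\zeta=\hat y_{\hat t}$.

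\textit{Step~3} (reduction to finite dimensions). Choose $K>0$ with $K2^{1-m}\delta^{2m}>\sup U-\inf V$. For $s\in[\hat t,T]$ put
\begin{align*}
\bar U(s,\xi)&=\sup\bigl\{U(s,x)-K\Gamma(s,x-\hat x):\ x^{\hat t}=\hat x,\ x_s=\xi\bigr\}-\int_s^Tg,\\
\bar V(s,\zeta)&=\inf\bigl\{V(s,y)+K\Gamma(s,y-\hat y):\ y^{\hat t}=\hat y,\ y_s=\zeta\bigr\}+\int_s^Tg .
\end{align*}
For $s<\hat t$ put $\bar U=-\infty$ and $\bar V=+\infty$. By compactness, the extrema are attained when they are finite, $\bar U$ is u.s.c., and $\bar V$ is l.s.c. Moreover,
\begin{equation}\label{E:Max}
\bar U(s,\xi)-\bar V(s,\zeta)-\frac\beta2|\xi-\zeta|^2\le S_\beta,\quad\text{with equality at }(\hat t,\hat\xi,\hat\zeta).
\end{equation}
Indeed, let $x$ and $y$ be competing paths. If $\norm{x-\hat x}_s\le\delta$ and $\norm{y-\hat y}_s\le\delta$, then $\norm{x-y}_s\le3\delta$, and Step~2 applies. Otherwise their contribution to \eqref{E:Max} is negative, by the choice of $K$.

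\textit{Step~4} (jets). Let $(\tau,q,M)\in J^-\bar V(s,\zeta)$, where $\hat t\le s<T$ and $\bar V(s,\zeta)<\infty$. Let $y$ attain the infimum defining $\bar V(s,\zeta)$. For $\kappa>0$, let $f$ be the Taylor polynomial at $(s,\zeta)$ with coefficients $(\tau-\kappa,q,M-\kappa I)$. Then $\bar V-f$ has a local minimum at $(s,\zeta)$ relative to times $s'\ge s$. Hence $(\varphi,g)$, with $\varphi(s',y')=f(s',y'_{s'})-K\Gamma(s',y'-\hat y)$, touches $V^{\hat t,\hat y}$ from below at $(s,y)$. Applying Lemma~\ref{L:Compact}(c) and letting $\kappa\to0$, we get
\begin{equation}\label{E:Jet}
\tau+G_g\bigl(s,y,V(s,y),\,q-K\dx\Gamma(s,y-\hat y),\,M-K\dxx\Gamma(s,y-\hat y)\bigr)\le-\eps .
\end{equation}
If $\bar V(s,\zeta)$, $q$ and $M$ stay bounded, then $(s,y)$ stays in a compact set, and \eqref{E:Jet} bounds $\tau$ from above. The symmetric statements hold for $\bar U$.

We apply Lemma~\ref{L:CIL} to $\bar U\vee(-c)$ and $\bar V\wedge c$ on $(\hat t-1,T)\times\R^d$. For large $c$, the truncation preserves \eqref{E:Max} and is inactive at the maximum point. Wherever it is active, the relevant jets have $\tau=0$. So the lemma applies and gives $\tau$, $p=\beta(\hat\xi-\hat\zeta)$, $M_1$ and $M_2$.

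Consider subjets at points $(s_n,\zeta_n)$ that approximate $(\tau,p,M_2)$, with corresponding minimizers $y_n$. The function values converge, so eventually the truncation is inactive and $s_n\ge\hat t$. The points $(s_n,y_n)$ lie in a compact set, $s_n\to\hat t$, and each $y_n$ extends $(\hat t,\hat y)$. Therefore $(s_n,y_n)\to(\hat t,\hat y)$. Consequently $\Gamma(s_n,y_n-\hat y)$ and its derivatives tend to zero, and $V(s_n,y_n)\to V(\hat t,\hat y)$. We pass to the limit in \eqref{E:Jet} by \eqref{E:Rlsc}, and argue in the same way for $\bar U$. With
\[
G_1(s)=G(s,\hat x,U(\hat t,\hat x),p,M_1),\qquad G_2(s)=G(s,\hat y,V(\hat t,\hat y),p,M_2),
\]
the result is
\begin{equation}\label{E:Two}
\tau+\elimsup_{s\downarrow\hat t}\,[G_1(s)-g(s)]\ge\eps,\qquad
\tau+\eliminf_{s\downarrow\hat t}\,[G_2(s)+g(s)]\le-\eps .
\end{equation}

\textit{Step~5} (conclusion). The arguments of $G$ in $G_1$ and $G_2$ lie in $\mathcal C$. Outside $E$ we thus have $G_1-g\le-B$ and $G_2+g\ge B$. If $\hat t\notin E$, this contradicts \eqref{E:Two}, since $E$ is closed. If $\hat t\in E$, then \eqref{E:Two} and the continuity of $G_1$ and $G_2$ on $E$ give $2\eps\le G_1(\hat t)-G_2(\hat t)$. But $U(\hat t,\hat x)\ge V(\hat t,\hat y)$ and $\norm{\hat x-\hat y}_{\hat t}\le\eta/\sqrt\beta$. So (G2) and (G3) give $G_1(\hat t)-G_2(\hat t)\le\varpi_R(\eta^2+\eta)<\eps$, a contradiction.
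\end{proof}

\section{Quasi-contingent solutions of HJB equations}\label{S:HJB}

In this section, viscosity semisolutions are those for $H$, and we also assume:

(L) $|b(t,x,a)-b(t,y,a)|+|\sigma(t,x,a)-\sigma(t,y,a)|\le L\norm{x-y}_t$.

\noindent Together with (A1), this covers the setting of \cite{Keller}. Under (L), the Hamiltonian $H$ satisfies (G3), because \eqref{E:Matrix} implies $\sigma_1\sigma_1^\top:M_1-\sigma_2\sigma_2^\top:M_2\le3\beta|\sigma_1-\sigma_2|^2$.

\subsection{The notions}
Let $W$ be a Brownian motion. Let $\cA^t$ be the set of $A$-valued processes that are predictable for the filtration of the increments of $W$ after time $t$. For $a\in\cA^t$, let $X^{t,x,a}$ be the strong solution of \eqref{E:SDE} that extends $(t,x)$. Its law belongs to $\cP(t,x)$.

For $0<\delta\le\eps\wedge(T-t)$, an \emph{$(\eps,\delta)$-perturbation} of $a$ at $(t,x)$ is a process $Y$ with $Y^t=x^t$ and
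\[
dY_s=[b(s,x^t,a_s)+p_s]\,ds+[\sigma(s,x^t,a_s)+q_s]\,dW_s\quad\text{on }[t,t+\delta].
\]
Here $p$ and $q$ are progressive for the same filtration, and $\E\int_t^{t+\delta}(|p_s|^2+|q_s|^2)\,ds\le\eps\delta$. By (L),
\begin{equation}\label{E:Pert}
X^{t,x,a}\text{ is an $(\eps,\delta)$-perturbation of $a$ for all small $\delta$, uniformly in $a$.}
\end{equation}
The next definition restates Definitions~4.2, 5.5 and 5.10 of \cite{Keller}, without the terminal conditions. The functions in it are real-valued.

\begin{definition}
(i) An l.s.c.\ function $v$, bounded from below, is a \emph{quasi-contingent supersolution} if, for all $t<T$, $x$ and $\eps>0$, some $(\eps,\delta)$-perturbation $Y$ of some $a\in\cA^t$ satisfies $\E[v(t+\delta,Y)]\le v(t,x)+\eps\delta$.

(ii) A u.s.c.\ function $u$, bounded from above, is a \emph{quasi-contingent subsolution} if, for all $t<T$, $x$, $\eps>0$ and $a\in\cA^t$, some $(\eps,\delta)$-perturbation $Y$ of $a$ satisfies $\E[u(t+\delta,Y)]\ge u(t,x)-\eps\delta$.

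(iii) $v$ is \emph{approximately mean viable} if, for all $(t,x)$,
\[
\inf_{a\in\cA^t}\sup_{s\in[t,T]}\E[v(s,X^{t,x,a})]\le v(t,x).
\]
\end{definition}

\begin{proposition}\label{P:QC}
Quasi-contingent supersolutions and subsolutions are viscosity supersolutions and subsolutions, respectively.
\end{proposition}

\begin{proof}
For $\eps\le1$, an $(\eps,\delta)$-perturbation satisfies \eqref{E:T1} with $C\sqrt\eps$ in place of $\eps$. So the first claim follows from Theorem~\ref{T:Nagumo}.

Let $u$ be a quasi-contingent subsolution, and let $(-\varphi,-g)$ touch $-u$ from below at $(t,x)$. Put $p=\dx\varphi(t,x)$ and $M=\dxx\varphi(t,x)$, and fix $\kappa>0$. By \cite[Proposition~7.50]{BS}, there is a Borel map $\alpha:[t,T]\to A$ such that $\alpha(s)$ is $\kappa$-optimal in $H(s,x^t,p,M)$ for a.e.\ $s$. Then $-u$ satisfies the mean tangency condition at $(t,x)$ for the uncontrolled system with coefficients $(b,\sigma)(s,y,\alpha(s))$. The pointwise implication from (ii) to (iii) in the proof of Theorem~\ref{T:Nagumo} gives
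\[
\partial_t\varphi(t,x)+\elimsup_{s\downarrow t}\,[g(s)+H(s,x^t,p,M)]\ge-\kappa .
\]
Let $\kappa\to0$.
\end{proof}

Theorem~\ref{T:Comparison} therefore removes the Lipschitz hypothesis on the semisolutions from \cite[Theorem~5.15]{Keller}. By \cite[Theorems~6.9 and 6.10]{Keller}, it does the same for \cite[Theorem~6.12]{Keller}.

\subsection{The value function}
Put $V^S_h(t,x)=\inf_{a\in\cA^t}\E[h(X^{t,x,a})]$. The density statement below is known under additional continuity assumptions (see \cite{EKT}). Here it follows from comparison.

\begin{theorem}\label{T:Value}
The laws of $X^{t,x,a}$, $a\in\cA^t$, are dense in $\cP(t,x)$. If $h$ is bounded and continuous, then $V^S_h=V_h$, and this function is the unique viscosity solution of polynomial growth with terminal value $h$.
\end{theorem}

\begin{proof}
First let $h$ be bounded and Lipschitz. By the usual stability estimate, $V^S_h$ is Lipschitz in $x$, uniformly in $t$. It satisfies the dynamic programming principle
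\[
V^S_h(t,x)=\inf_{a\in\cA^t}\E[V^S_h(s,X^{t,x,a})],\qquad s\ge t;
\]
one inequality follows by conditioning, and the other by pasting controls along a countable partition of $\Omega$ (see \cite{CTT,EKT}). Hence $V_h^S$ is continuous and, by \eqref{E:Pert}, a quasi-contingent subsolution. Proposition~\ref{P:QC}, Corollary~\ref{C:Minimal} and Theorem~\ref{T:Comparison} give $V^S_h\le V_h$. The reverse inequality is clear.

Next, the closure of the set of laws of the $X^{t,x,a}$ is convex. To see this, let $a^1,a^2\in\cA^t$ and $\lambda\in(0,1)$. Choose an event $E_\delta$ of probability $\lambda$ that depends only on $W_{t+\delta}-W_t$. Use $a^1$ until time $t+\delta$, and afterwards use $a^1$ on $E_\delta$ and $a^2$ on its complement. The resulting solution is within $C\sqrt\delta$, in $L^2$, of $X^{t,x,a^1}\mathbf 1_{E_\delta}+X^{t,x,a^2}\mathbf 1_{E_\delta^c}$. By Blumenthal's zero-one law, its law converges to the $\lambda$-mixture of the two laws as $\delta\to0$. Since $V^S_h=V_h$ for all bounded Lipschitz $h$, the Hahn--Banach theorem now gives density.

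Finally, let $h$ be bounded and continuous. By density, $V^S_h=V_h$, and this is a supersolution by Corollary~\ref{C:Minimal}. Take bounded Lipschitz functions $h_n\downarrow h$. Then $V^S_{h_n}\downarrow V^S_h$. So $V_h^S$ is u.s.c.\ and satisfies $V^S_h(t,x)\le\E[V^S_h(s,X^{t,x,a})]$ for all $a$. It is thus a quasi-contingent subsolution, and hence a viscosity subsolution. Uniqueness follows from Theorem~\ref{T:Comparison}.
\end{proof}

\subsection{Equivalence of the notions}

\begin{theorem}\label{T:Equivalence}
(a) Let $u:\Lambda\to\R$ be u.s.c.\ and bounded from above. Then $u$ is a viscosity subsolution if and only if it is a quasi-contingent subsolution.

(b) Let $v:\Lambda\to\R$ be l.s.c., bounded from below and of polynomial growth, and let each $v(s,\cdot)$ be continuous. Then $v$ is a viscosity supersolution if and only if it is a quasi-contingent supersolution.

(c) If $v$ in (b) is continuous on $\Lambda$, both properties are equivalent to approximate mean viability.
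\end{theorem}

\begin{proof}
Proposition~\ref{P:QC} gives one direction of (a) and of (b).

(a) Let $u$ be a viscosity subsolution and $s>t$. Take bounded continuous functions $h_n\downarrow u(s,\cdot)$ of the path up to time $s$. Corollary~\ref{C:Minimal} and Theorem~\ref{T:Comparison}, with horizon $s$, give $u(t,x)\le\E^P[h_n(X)]$ for all $P\in\cP(t,x)$. Hence $u(t,x)\le\E[u(s,X^{t,x,a})]$ for all $a\in\cA^t$. Now use \eqref{E:Pert}.

(b) Let $v$ be a viscosity supersolution, and let $P\in\cP(t,x)$ be given by Theorem~\ref{T:Nagumo}(i). By Theorem~\ref{T:Value}, there are $a^n\in\cA^t$ such that the laws of $X^{t,x,a^n}$ converge to $P$. By the moment bounds in Lemma~\ref{L:P},
\begin{equation}\label{E:Conv}
\E[v(s,X^{t,x,a^n})]\to\E^P[v(s,X)]\le v(t,x)\quad\text{for each }s\in[t,T].
\end{equation}
Take $s=t+\delta$ with $\delta$ small and use \eqref{E:Pert}.

(c) If $v$ is continuous, then $y\mapsto v(\cdot,y)$ is continuous from $\Omega$ to $C([0,T])$. By Skorokhod's representation, \eqref{E:Conv} is then uniform in $s$, which gives approximate mean viability. The converse follows from \eqref{E:Pert}.
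\end{proof}

Continuity cannot be dropped from (b) or (c).

\begin{example}\label{Ex}
Let $d=1$ and $\sigma=0$. Put $v(t,x)=0$ if $x$ is constant on $[0,t]$, and $v(t,x)=1$ otherwise. This function is l.s.c.

(i) Let $A=\{0,1\}$ and $b=2a-1$. Standing still is a relaxed solution, so $v$ is mean viable and hence a viscosity supersolution. Let $Y$ be an $(\eps,\delta)$-perturbation at a constant path. On the event that $Y$ stays constant, its martingale part vanishes, and so $|p_s|=1$ for a.e.\ $s$. This event therefore has probability at most $\eps$, and $\E[v(t+\delta,Y)]\ge1-\eps$. So $v$ is not a quasi-contingent supersolution.

(ii) Let $A=(0,1]$ and $b=a$. Small constant controls $a$ with $p=-a$ show that $v$ is a quasi-contingent supersolution. But every strong solution is strictly increasing after time $t$. So $v$ is not approximately mean viable.
\end{example}

\section{The compactness lemma}\label{S:Compact}

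We construct $\Theta$ as an increasing limit of piecewise smooth strict supersolutions of an extremal inequality. A variational principle then carries the supersolution property to the limit.

\subsection{A variational principle}
For $z'=(s',y')$ and $z=(s,y)$ with $s\ge s'$, put
\[
\rho(z',z)=(s-s')^2+\Gamma\bigl(s,y-(y')^{s'}\bigr).
\]
By \eqref{E:Gamma}, $\rho$ controls the distance in $\Lambda$. The next lemma is the form of the Borwein--Preiss principle \cite{BP} given in \cite[Lemma~2.13]{Zhou}. We include the proof, since we allow infinite values.

\begin{lemma}\label{L:BP}
Let $O\subset\Lambda$ be closed, let $f:O\to(-\infty,\infty]$ be l.s.c., and let $f(z_0)\le\inf_Of+\kappa<\infty$ with $\kappa>0$. Then there are $\hat z=(\hat s,\hat y)\in O$ and $z_i=(s_i,y_i)\in O$, $i\ge1$, such that $f(\hat z)\le f(z_0)$, that $s_i\le\hat s$ and $\rho(z_i,\hat z)\le\kappa$ for all $i\ge0$, and that $f+\sum_{i\ge0}2^{-i}\rho(z_i,\cdot)$ attains its minimum over $O\cap\Lambda_{\hat s}$ at $\hat z$.
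\end{lemma}

\begin{proof}
Put $f_{-1}=f$ and $D_{-1}=O$. Given $z_i=(s_i,y_i)$, put
\[
f_i=f_{i-1}+2^{-i}\rho(z_i,\cdot),\qquad D_i=\{z\in D_{i-1}\cap\Lambda_{s_i}:f_i(z)\le f_i(z_i)\},
\]
and choose $z_{i+1}\in D_i$ with $f_i(z_{i+1})\le\inf_{D_i}f_i+4^{-i-1}\kappa$. Then $\rho(z_i,\cdot)\le2^{-i}\kappa$ on $D_i$, so the closed sets $D_i$ decrease to a point $\hat z$. The numbers $f_i(z_i)$ are non-increasing. Hence $f_\infty=\lim f_i$ satisfies $f_\infty(\hat z)\le f_i(z_i)\le f(z_0)$ for all $i$. If $z\in O\cap\Lambda_{\hat s}$ and $z\ne\hat z$, take the first $i$ with $z\notin D_i$. Then $f_\infty(z)\ge f_i(z)>f_i(z_i)\ge f_\infty(\hat z)$.
\end{proof}

\subsection{Construction of the penalty}
Put
\[
\cM\varphi(s,y)=L'(1+\norm{y}_s)|\dx\varphi(s,y)|+L'(1+\norm{y}_s)^2|\dxx\varphi(s,y)|.
\]
For $n\ge1$, divide $[t_0,T]$ into $2^n$ cells of length $h_n=2^{-n}(T-t_0)$. For a cell $I=[r,r']$ of level $n$ and $(s,y)\in\Lambda_{t_0}$, put
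\begin{align*}
\omega_I(s,y)&=\norm{y-y^r}_{s\wedge r'},\\
\theta_I(s,y)&=\Gamma(s\wedge r',y-y^r)-\frac{2^{-m}}{h_n}\int_{s\wedge r}^{s\wedge r'}\omega_I(\tau,y)^{2m}\,d\tau .
\end{align*}
As $\omega_I$ is non-decreasing in time, \eqref{E:Gamma} gives
\begin{equation}\label{E:Lower}
\theta_I\ge2^{-m}\omega_I^{2m}.
\end{equation}
Before time $r$ and after time $r'$, all path derivatives of $\theta_I$ vanish. On $I$, we use \eqref{E:Gamma}, the bound $\omega_I\le2\norm{y}_s$ and Young's inequality to get
\begin{equation}\label{E:Cell}
\partial_t\theta_I+\cM\theta_I\le-\frac{2^{-m}}{h_n}\omega_I^{2m}+c(1+\norm{y}_s)^2\omega_I^{2m-2}\le c'h_n^{m-1}(1+\norm{y}_s)^{2m},
\end{equation}
with $c$ and $c'$ independent of $n$ and $I$. Define continuous functions on $\Lambda_{t_0}$ by
\[
\Theta_N(s,y)=e^{\lambda(T-s)}\bigl(1+\Gamma(s,y)\bigr)+N\norm{y-x_0}_{t_0}+\sum_{n=1}^Nn\sum_{I\text{ of level }n}\theta_I(s,y).
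\]
For each $t\in[t_0,T)$ and small $\delta$, we have $\Theta_N\in C^{1,2}[t,t+\delta]$, and only one cell of each level contributes to the derivatives. Note that $\sum_nnh_n^{m-1}<\infty$, and that $\cM\Gamma$ and $(1+\norm{y}_s)^{2m}$ are bounded by multiples of $1+\Gamma$. By \eqref{E:Cell} we can therefore fix $\lambda>0$, independent of $N$, such that
\begin{equation}\label{E:Lyapunov}
\partial_t\Theta_N+\cM\Theta_N\le-1 .
\end{equation}

By \eqref{E:Lower}, the sequence $(\Theta_N)$ is increasing. It also has the following property:
\begin{equation}\label{E:Coercive}
\text{if }\sup_N\Theta_N(s_N,y_N)<\infty,\text{ then }\{(s_N,y_N)\}_N\text{ is relatively compact.}
\end{equation}
Indeed, the stopped paths $y_N^{s_N}$ converge uniformly to $x_0$ on $[0,t_0]$. For $N\ge n$, their oscillation on each cell of level $n$ is at most $Cn^{-1/(2m)}$, by \eqref{E:Lower}. So the Arzel\`a--Ascoli theorem applies.

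\subsection{Proof of Lemma~\ref{L:Compact}}
Put $\Theta=\sup_N\Theta_N$. All $\theta_I$ vanish at time $t_0$, so (a) holds. Part (b) follows from \eqref{E:Gamma}, \eqref{E:Coercive} and lower semicontinuity. To prove (c), consider on $\Lambda_{t_1}$ the functions
\[
w_N(s,y)=v(s,y)+\eps\Theta_N(s,y)+N\norm{y-x_1}_{t_1}.
\]
They increase to $w:=(v+\eps\Theta)^{t_1,x_1}$.

\textit{Step~1} (each $w_N$ is a supersolution for $G+\eps$). Let $(\varphi,g)$ touch $w_N$ from below at $(t,x)$. Then $(\varphi-\eps\Theta_N-N\norm{\cdot-x_1}_{t_1},\,g)$ touches $v$ from below there. The term $N\norm{\cdot-x_1}_{t_1}$ has zero derivatives, and $w_N\ge v$. So \eqref{E:Super} for $v$, (G2) and \eqref{E:Lyapunov} give, at $(t,x)$,
\[
\partial_t\varphi+G_g(t,x,w_N,\dx\varphi,\dxx\varphi)\le\eps(\partial_t\Theta_N+\cM\Theta_N)\le-\eps .
\]

\textit{Step~2} (convergence of the infima). Let $(\varphi,g)$ touch $w$ from below at $z=(t,x)$, on $O=O_\delta(t,x)$. Put $\phi=\varphi+\int_t^\cdot g$, normalized so that $\phi(z)=w(z)$. The numbers $c_N=\inf_O(w_N-\phi)$ are finite, non-decreasing and at most $0$. We claim that $c_N\to0$.

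Choose $z_N'\in O$ with $(w_N-\phi)(z_N')\le c_N+1/N$. As $\phi$ and $-v$ are bounded from above on $O$, the sequence $\Theta_N(z_N')$ is bounded. By \eqref{E:Coercive}, a subsequence of $(z_N')$ converges to some $z'\in O$. For each fixed $n$, monotonicity and lower semicontinuity give $\lim_Nc_N\ge(w_n-\phi)(z')$. Letting $n\to\infty$, we obtain $\lim_Nc_N\ge(w-\phi)(z')\ge0$, which proves the claim.

\textit{Step~3} (passage to the limit). Since $(w_N-\phi)(z)\le0$, Lemma~\ref{L:BP} applies to $w_N-\phi$ on $O$, with $z_0=z$ and $\kappa_N=1/N-c_N\to0$. It gives points $\hat z_N=(t_N,x_N)\to z$ with $t_N\ge t$, and functions $\pi_N=\sum_i2^{-i}\rho(z_i,\cdot)$ such that $w_N-\phi+\pi_N$ attains its minimum over $O\cap\Lambda_{t_N}$ at $\hat z_N$. Moreover, $c_N\le(w_N-\phi)(\hat z_N)\le0$, so $w_N(\hat z_N)\to w(z)$.

As $O$ is bounded, the series for $\pi_N$ and its derivatives converge uniformly on bounded sets, with polynomial bounds. Thus $\pi_N\in C^{1,2}[t_N,T]$. Its derivatives at $\hat z_N$ tend to zero, by \eqref{E:Gamma} and $\rho(z_i,\hat z_N)\le\kappa_N$. For large $N$, the set $O$ contains $O_{\delta/2}(\hat z_N)$, so $(\varphi-\pi_N,g)$ touches $w_N$ from below at $\hat z_N$. We apply Step~1 and let $N\to\infty$, using \eqref{E:Rlsc}. This yields
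\[
\partial_t\varphi(t,x)+G_g\bigl(t,x,w(t,x),\dx\varphi(t,x),\dxx\varphi(t,x)\bigr)\le-\eps ,
\]
which proves (c). \qed

\end{document}
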